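\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Effective mass of the Polaron: a short proof of a lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.}
We give a short proof of the theorem of Betz and Polzer that the effective mass of the Fröhlich Polaron is at least $c\alpha^{2/5}$. It covers their whole class of path measures and improves the exponent to $1$. Once the path measure is expanded into Gaussian measures, the proof needs only a one dimensional Gaussian integral and the Cauchy--Schwarz inequality. Another half page recovers the sharp order $\alpha^4$ for the Fröhlich Polaron.}
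\end{quote}

\section{Introduction and results}

An electron in a polar crystal deforms the lattice around it, and the deformation adds to its inertia. At total momentum $P\in\R^3$ and coupling $\alpha>0$, Fröhlich's model for this system is the operator
\begin{equation*}
H_\alpha(P)=\frac12(P-P_f)^2+\mathbf N+\frac{\sqrt\alpha}{\sqrt2\pi}\int_{\R^3}\frac{a_k+a_k^*}{|k|}\,\dd k
\end{equation*}
on the bosonic Fock space over $L^2(\R^3)$, where $\mathbf N$ is the number operator and $P_f$ the field momentum. If $E_\alpha(P)$ denotes the bottom of its spectrum, the effective mass is given by
\begin{equation*}
\frac1{m_{\mathrm{eff}}(\alpha)}=2\lim_{P\to0}\frac{E_\alpha(P)-E_\alpha(0)}{|P|^2}.
\end{equation*}

Landau and Pekar \cite{LP48} predicted that $m_{\mathrm{eff}}(\alpha)$ grows like $\alpha^4$. Lieb and Seiringer \cite{LS20} proved that it diverges. The first rate, $m_{\mathrm{eff}}(\alpha)\geq c\alpha^{2/5}$, is due to Betz and Polzer \cite{BP23}, who combined stochastic domination for a marked point process with renewal theory. Sellke \cite{Se24} obtained $c\alpha^4/(\log\alpha)^6$ from the Gaussian correlation inequality and a decomposition of Wiener measure into good and bad parts; see \cite{BSS23} for other potentials. Bazaes, Mukherjee, Sellke and Varadhan \cite{BMSV23} removed the logarithm, using an FKG inequality for the point process and a construction of many disjoint chains of intervals. The Landau--Pekar formula with its constant was then proved with operator methods by Brooks \cite{Br24}, the upper bound being due to Brooks and Seiringer \cite{BS22}. Our aim is a proof of the theorem of \cite{BP23} that needs none of these tools.

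We next recall the probabilistic formulation, in the generality of \cite{BP23}. Let $d\geq2$ and $\gamma\in[1,2)$, and let $g:[0,\infty)\to(0,\infty)$ be a probability density with finite first moment and $\sup_t(1+t)g(t)<\infty$. Write $\mathcal W$ for Wiener measure on $C([0,\infty),\R^d)$, $X$ for the coordinate process and $X_{s,t}\coloneqq X_t-X_s$. The path measure in volume $T$ is
\begin{equation}\label{eq:path}
\dd\mathbb P_{\alpha,T}=\frac1{Z_{\alpha,T}}\exp\bigg(\alpha\iint_{0\leq s<t\leq T}\frac{g(t-s)}{|X_{s,t}|^\gamma}\,\dd s\,\dd t\bigg)\dd\mathcal W,
\end{equation}
with $Z_{\alpha,T}$ the normalization.\footnote{It is finite: by Jensen's inequality in $s$ it is at most $\E_{\mathcal W}\exp(\alpha T\|g\|_\infty\int_0^T|X_r|^{-\gamma}\dd r)$, and Khas'minskii's lemma applies because $\gamma<2\leq d$.} Its diffusion constant is
\begin{equation*}
\sigma^2(\alpha)=\lim_{T\to\infty}\frac1{dT}\,\E_{\alpha,T}\big[|X_{0,T}|^2\big].
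\end{equation*}
Our estimates hold at finite $T$, so this limit may also be read as a $\limsup$. The Fröhlich Polaron is the case $d=3$, $\gamma=1$, $g(t)=e^{-t}$, and there
\begin{equation}\label{eq:mass}
m_{\mathrm{eff}}(\alpha)=1/\sigma^2(\alpha)\qquad\text{for all }\alpha>0.
\end{equation}
This follows from \cite{Sp87,DS20} and the central limit theorem of \cite{MV20,BP22}; see also \cite{Po26}. As in \cite{BP23}, we use \eqref{eq:mass} only to restate bounds on $\sigma^2$ as bounds on the mass.

\begin{thrm}\label{thm:main}
There is a constant $K<\infty$, depending on $\gamma$, $g$ and $d$, such that for all $\alpha>0$
\begin{equation*}
\sigma^2(\alpha)\leq\min\{1,K/\alpha\}.
\end{equation*}
In particular, there are $C,c>0$ such that, for all $\alpha>0$, we have $\sigma^2(\alpha)\leq C\alpha^{-2/(2+d)}$ and, for the Fröhlich Polaron, $m_{\mathrm{eff}}(\alpha)\geq c\alpha^{2/5}$.
\end{thrm}

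The second sentence is \cite[Theorem 1.1]{BP23}. The proof rests on a single inequality, Proposition~\ref{prop:key}. Applying that inequality twice also gives a short proof of the main result of \cite{BMSV23}, which plays no role in the proof of Theorem~\ref{thm:main}.

\begin{thrm}\label{thm:quartic}
For the Fröhlich Polaron there is $c>0$ such that $m_{\mathrm{eff}}(\alpha)\geq c\alpha^4$ for all $\alpha>0$.
\end{thrm}

\section{Point process representation}

Fix $\alpha>0$ and $T\geq1$. We start by deriving the representation of Mukherjee and Varadhan \cite{MV20}. With $c_\gamma\coloneqq2^{1-\gamma/2}/\Gamma(\gamma/2)$ we have
\begin{equation*}
|x|^{-\gamma}=c_\gamma\int_0^\infty u^{\gamma-1}e^{-u^2|x|^2/2}\,\dd u.
\end{equation*}
Hence the exponent in \eqref{eq:path} equals $\int_S e^{-u^2|X_{s,t}|^2/2}\mu(\dd z)$, where $S$ is the set of marked intervals $z=(s,t,u)$ with $0\leq s<t\leq T$ and $u>0$, and
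\begin{equation*}
\mu(\dd z)\coloneqq c_\gamma\,\alpha\,g(t-s)\,u^{\gamma-1}\,\dd s\,\dd t\,\dd u.
\end{equation*}
For $\xi=((s_i,t_i,u_i))_{1\leq i\leq n}\in S^n$, define the probability measure
\begin{equation*}
\dd\mathbf P_\xi\coloneqq\frac1{\phi(\xi)}\exp\Big(-\frac12\sum_{i=1}^nu_i^2|X_{s_i,t_i}|^2\Big)\dd\mathcal W,
\end{equation*}
with $\phi(\xi)$ the normalization. Expand the exponential in \eqref{eq:path}. All terms are non-negative, so Tonelli's theorem gives
\begin{equation}\label{eq:mixture}
\mathbb P_{\alpha,T}=\int\Theta(\dd\xi)\,\mathbf P_\xi,
\qquad\text{where}\quad
\Theta(\dd\xi)\coloneqq\frac{\phi(\xi)}{Z_{\alpha,T}\,n!}\,\mu^{\otimes n}(\dd\xi)\ \text{ on }S^n.
\end{equation}
Comparing total masses shows that $\Theta$ is a probability measure on $\bigcup_{n\geq0}S^n$.

The proofs in \cite{BP23,BMSV23} go on to find suitable chains of intervals in a typical sample of $\Theta$. We compute one expectation under $\Theta$ instead, and this is where the simplification comes from. There are three steps.
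\begin{enumerate}
\item For fixed $\xi$, we bound the variance of an increment from below by a sum over the intervals of $\xi$.
\item We average this sum over $\Theta$ by shifting the index $n$ in \eqref{eq:mixture}. This produces a factor $\alpha$.
\item By Cauchy--Schwarz, the result is an inequality for the mean square displacement alone, which we solve.
\end{enumerate}

\section{Properties of $\mathbf P_\xi$}

Let $Y$ be the first coordinate of $X$, and let $\mathcal G$ be the linear span of the increments $Y_{s,t}=Y_t-Y_s$ with $s,t\in[0,T]$. For $A,B\in\mathcal G$ we write
\begin{equation*}
\langle A,B\rangle_\xi\coloneqq\E_{\mathbf P_\xi}[AB],\qquad\|A\|_\xi\coloneqq\langle A,A\rangle_\xi^{1/2}.
\end{equation*}
The following Gaussian facts are standard. Versions of (i) and of the formula for $\phi$ appear in \cite{MV20,BP23}, and (iii) is implicit in the variational formula for the variance in \cite{MV20}.

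\begin{lemma}\label{lem:properties}
Let $\xi=((s_i,t_i,u_i))_{1\leq i\leq n}\in S^n$ and $A\in\mathcal G$.
\begin{enumerate}
\item[(i)] For $s\neq t$ we have $0<\|Y_{s,t}\|_\xi^2\leq|t-s|$.
\item[(ii)] If $z=(s,t,u)\in S$ is appended to $\xi$, then
\begin{equation*}
\phi(\xi,z)=\frac{\phi(\xi)}{(1+u^2\|Y_{s,t}\|_\xi^2)^{d/2}},\qquad
\langle A,Y_{s,t}\rangle_{(\xi,z)}=\frac{\langle A,Y_{s,t}\rangle_\xi}{1+u^2\|Y_{s,t}\|_\xi^2}.
\end{equation*}
\item[(iii)] We have $\sum_{i=1}^nu_i^2\langle A,Y_{s_i,t_i}\rangle_\xi^2\leq\|A\|_\xi^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The density of $\mathbf P_\xi$ factorizes over the $d$ coordinates, which are therefore iid. Put $U_i\coloneqq u_iY_{s_i,t_i}$ and $U\coloneqq(U_1,\dots,U_n)$. The law of $Y$ arises from that of a Brownian motion by reweighting with $e^{-U_1^2/2},\dots,e^{-U_n^2/2}$ in turn. By Lemma~\ref{lem:gauss} in the appendix, each step keeps the law centered Gaussian and increases no variance. This gives the upper bound in (i). The lower bound holds because $\mathbf P_\xi\ll\mathcal W$. One more application of Lemma~\ref{lem:gauss} in each coordinate gives (ii).

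For (iii), let $w\in\R^n$ be a unit vector, and choose an orthonormal basis $e_1,\dots,e_n$ with $e_n=w$. Since $|U|^2=\sum_j(e_j\cdot U)^2$, we obtain the same law by reweighting with $e^{-(e_j\cdot U)^2/2}$ for $j=1,\dots,n$ in turn. Lemma~\ref{lem:gauss}, applied to the last step, shows that $\|w\cdot U\|_\xi\leq1$. Thus
\begin{equation*}
\sum_{i=1}^nw_i\langle A,U_i\rangle_\xi=\langle A,w\cdot U\rangle_\xi\leq\|A\|_\xi,
\end{equation*}
and (iii) follows by maximizing over $w$.
\end{proof}

\section{Estimation of the covariances}

We now average Lemma~\ref{lem:properties}(iii) over $\xi$. The index shift that we use is the one behind Mecke's formula for Poisson processes \cite{Me67}. Set
\begin{equation*}
\kappa\coloneqq c_\gamma\int_0^\infty\frac{y^{\gamma+1}}{(1+y^2)^{2+d/2}}\,\dd y\in(0,\infty).
\end{equation*}

\begin{prop}\label{prop:key}
For every $A\in\mathcal G$,
\begin{equation}\label{eq:key}
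\kappa\alpha\iint_{0\leq s<t\leq T}g(t-s)\,\E_\Theta\bigg[\frac{\langle A,Y_{s,t}\rangle_\xi^2}{\|Y_{s,t}\|_\xi^{2+\gamma}}\bigg]\dd s\,\dd t\leq\E_{\alpha,T}[A^2].
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:mixture}, $\E_{\alpha,T}[A^2]=\E_\Theta[\|A\|_\xi^2]$. Neither $\phi(\xi)$ nor $\mathbf P_\xi$ depends on the order of the intervals, so the $n$ summands in Lemma~\ref{lem:properties}(iii) have the same $\Theta$-integral over $S^n$. Call the last interval $z=(s,t,u)$ and the remaining ones $\xi$. Parts (iii) and (ii) of the lemma then give
\begin{align*}
\E_{\alpha,T}[A^2]
&\geq\sum_{n=1}^\infty\frac{n}{Z_{\alpha,T}\,n!}\int_{S^{n-1}}\mu^{\otimes(n-1)}(\dd\xi)\int_S\mu(\dd z)\,\phi(\xi,z)\,u^2\langle A,Y_{s,t}\rangle_{(\xi,z)}^2\\
&=\int\Theta(\dd\xi)\int_S\mu(\dd z)\,\frac{u^2\langle A,Y_{s,t}\rangle_\xi^2}{(1+u^2\|Y_{s,t}\|_\xi^2)^{2+d/2}}.
\end{align*}
Substituting $y=u\|Y_{s,t}\|_\xi$ in the integral over $u$ turns this into the left hand side of \eqref{eq:key}.
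\end{proof}

\section{Finishing the proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
\begin{equation*}
F(t)\coloneqq\E_{\alpha,T}[Y_{0,T}Y_{0,t}],\qquad V\coloneqq F(T)=\frac1d\,\E_{\alpha,T}\big[|X_{0,T}|^2\big],
\end{equation*}
and
\begin{equation}\label{eq:M}
M\coloneqq\sup\Big\{\E_\Theta\big[\|Y_{s,t}\|_\xi^{2+\gamma}\big]:\ s,t\in[0,T],\ |t-s|\leq1\Big\}.
\end{equation}
Lemma~\ref{lem:properties}(i) shows that $0<M\leq1$ and $\E_{\alpha,T}[Y_{s,t}^2]\leq|t-s|$. In particular, $V\leq T$.

For $0<t-s\leq1$, the Cauchy--Schwarz inequality gives
\begin{equation*}
\big(F(t)-F(s)\big)^2=\E_\Theta\big[\langle Y_{0,T},Y_{s,t}\rangle_\xi\big]^2\leq M\,\E_\Theta\bigg[\frac{\langle Y_{0,T},Y_{s,t}\rangle_\xi^2}{\|Y_{s,t}\|_\xi^{2+\gamma}}\bigg].
\end{equation*}
Insert this into \eqref{eq:key} with $A=Y_{0,T}$, keep only the pairs with $\tau=t-s\leq1$, and apply Cauchy--Schwarz in $s$. This yields
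\begin{equation}\label{eq:V}
V\geq\frac{\kappa\alpha}{MT}\int_0^1g(\tau)\bigg(\int_0^{T-\tau}\big(F(s+\tau)-F(s)\big)\dd s\bigg)^2\dd\tau.
\end{equation}
For $0\leq r\leq1$, both $|F(r)|$ and $|V-F(T-r)|$ are at most $\sqrt V$, again by Cauchy--Schwarz. The inner integral telescopes:
\begin{equation*}
\int_0^{T-\tau}\big(F(s+\tau)-F(s)\big)\dd s=\int_0^\tau\big(F(T-r)-F(r)\big)\dd r\geq\tau\sqrt V\big(\sqrt V-2\big).
\end{equation*}
Define $K$ by $1/K\coloneqq\kappa\int_0^1\tau^2g(\tau)\,\dd\tau>0$. If $\sqrt V>2$, then \eqref{eq:V} gives $(\sqrt V-2)^2\leq KMT/\alpha$. So in either case
\begin{equation}\label{eq:final}
\sqrt V\leq2+\sqrt{KMT/\alpha}.
\end{equation}
As $M\leq1$ and $V\leq T$, letting $T\to\infty$ shows that $\sigma^2(\alpha)\leq\min\{1,K/\alpha\}$. The remaining claims follow from $\min\{1,y\}\leq y^{2/(2+d)}$ for $y>0$ and from \eqref{eq:mass}.
\end{proof}

\section{Proof of Theorem \ref{thm:quartic}}

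To reach the sharp order we improve the bound $M\leq1$, by applying Proposition~\ref{prop:key} to a short increment. The strategy of letting a bound on local fluctuations improve itself, and then passing to long times by averaging, is due to Sellke \cite{Se24}. In the present setting it needs no iteration.

\begin{proof}[Proof of Theorem \ref{thm:quartic}]
Here $\gamma=1$ and $g(t)=e^{-t}$. Let $0\leq a<b\leq T$ with $b-a\leq1$, and let $J\subseteq[0,T]$ be an interval of length $1$ containing $a$ and $b$. Put $A\coloneqq Y_{a,b}$. For fixed $\xi$ and $t\in J$, set
\begin{equation*}
\rho\coloneqq\|A\|_\xi\in(0,1],\qquad L_t\coloneqq\|Y_{a,t}\|_\xi+\|Y_{t,b}\|_\xi\geq\rho.
\end{equation*}
Since $\langle A,Y_{a,t}\rangle_\xi+\langle A,Y_{t,b}\rangle_\xi=\rho^2$, there is $p\in\{a,b\}$ with $|\langle A,Y_{p,t}\rangle_\xi|\geq\rho^2/2$. The points $s\in J$ with $|s-p|\leq\rho^2/16$ form an interval of length at least $\rho^2/16$. For these points, Lemma~\ref{lem:properties}(i) gives $\|Y_{s,p}\|_\xi\leq\rho/4$, and hence
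\begin{equation*}
|\langle A,Y_{s,t}\rangle_\xi|\geq\rho^2/4,\qquad\|Y_{s,t}\|_\xi\leq2L_t.
\end{equation*}
It follows that
\begin{equation*}
\int_J\frac{\langle A,Y_{s,t}\rangle_\xi^2}{\|Y_{s,t}\|_\xi^3}\,\dd s\geq2^{-11}\frac{\rho^6}{L_t^3}.
\end{equation*}
The integrand is symmetric in $s$ and $t$, and $g\geq1/e$ on $[0,1]$. With $M$ as in \eqref{eq:M}, Proposition~\ref{prop:key} and Jensen's inequality therefore give
\begin{equation*}
\frac{\kappa\alpha}{2^{12}e}\int_J\E_\Theta\big[\rho^6/L_t^3\big]\,\dd t\leq\E_\Theta[\rho^2]\leq M^{2/3}.
\end{equation*}
By Minkowski's inequality $\E_\Theta[L_t^3]\leq8M$, so by Cauchy--Schwarz $\E_\Theta[\rho^6/L_t^3]\geq\E_\Theta[\rho^3]^2/(8M)$. With $K_1\coloneqq2^{15}e/\kappa$ we arrive at
\begin{equation*}
\E_\Theta\big[\|Y_{a,b}\|_\xi^3\big]^2\leq\frac{K_1}\alpha M^{5/3}.
\end{equation*}
The supremum of the left hand side over $a$ and $b$ is $M^2$. As $0<M\leq1$, we may divide by $M^{5/3}$ and obtain $M\leq(K_1/\alpha)^3$ for every $T\geq1$. Now \eqref{eq:final} gives $\sigma^2(\alpha)\leq KK_1^3\alpha^{-4}$, and the claim follows from \eqref{eq:mass}.
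\end{proof}

\section{Appendix: a fact about Gaussian measures}

This is the Gaussian form of the Sherman--Morrison formula.

\begin{lemma}\label{lem:gauss}
Let $\mathcal G$ be a linear space of centered, jointly Gaussian random variables, let $U\in\mathcal G$ and put $k\coloneqq\E[U^2]$. Then $\E[e^{-U^2/2}]=(1+k)^{-1/2}$. Under the probability measure with density proportional to $e^{-U^2/2}$, the elements of $\mathcal G$ are again centered and jointly Gaussian. Its expectation $\E'$ satisfies, for all $A\in\mathcal G$,
\begin{equation*}
\E'[AU]=\frac{\E[AU]}{1+k},\qquad\E'[A^2]\leq\E[A^2],\qquad\E'[U^2]\leq1.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $k>0$. The density of $\mathcal N(0,k)$ multiplied by $e^{-x^2/2}$ equals $(1+k)^{-1/2}$ times the density of $\mathcal N(0,k/(1+k))$. Write each $A\in\mathcal G$ as $A=k^{-1}\E[AU]\,U+A^\perp$. The family $(A^\perp)_{A\in\mathcal G}$ is uncorrelated with $U$, hence independent of it. The reweighting preserves this independence and the law of the family, and it lowers the variance of $U$ from $k$ to $k/(1+k)$. All claims follow.
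\end{proof}

\end{document}
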